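\documentclass[aps,pra,twocolumn,nofootinbib,10pt]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\ez}{\hat{\bv z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vortex transport and depinning under quasi-periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-periodic boundary conditions let a Gross--Pitaevskii superfluid carry net vorticity in a cell without walls, and they are known to conserve the net number of vortices. We prove that, with dissipation and constant boundary phases, they also confine the vortex centroid. Its displacement is bounded for all time, for every smooth initial state and every motion of an analytic pinning potential, whatever pairs are nucleated. The depinning velocity obtained by dragging a pinning site therefore vanishes in the adiabatic limit, at least as fast as $T^{-2/3}$ for a recently used ramp of duration $T$. We then let the boundary phases respond to the mean current and prove that this restores a depinning transition. For almost every random landscape, the ground state stays pinned forever below a positive current. Above an explicit current, the vortices of every non-evaporating solution cross the flow at a positive rate, which an exact identity relates to the dissipation. No point-vortex or weak-pinning approximation is used.
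\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The interior of a large superfluid is usually modeled by a small cell that repeats in space. For a rotating superfluid, such as that in the crust of a neutron star, the repetition cannot be strictly periodic, because a periodic order parameter has no net circulation.

Quasi-periodic boundary conditions (QPBC) remove this obstruction by allowing a position-dependent phase shift between opposite sides of the cell. They were developed for vortex lattices by Mingarelli \textit{et al.}~\cite{Mingarelli} and Wood \textit{et al.}~\cite{Wood}, and applied to lattice formation by Doran and Billam~\cite{Doran}. The shift contains two constants, or twists, which set the mean position of the vortices in a static lattice~\cite{Wood}.

A major aim is to use such cells to compute pinning thresholds and mutual friction. These have been studied with point-vortex and filament models~\cite{AH,Link}, and depinning has been simulated with the Gross--Pitaevskii equation (GPE)~\cite{Stockdale,Liu}. Magistrelli and Antonelli~\cite{MA} proposed the dissipative GPE with QPBC as a framework for following a conserved net number of vortices over long times. They obtained depinning velocities by slowly accelerating a pinning site, and noted that the twists remain constant.

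In this paper, we determine the long-time vortex transport in that framework and extend it to a driven cell. We obtain three results.
\begin{enumerate}
\item With constant twists, the vortex centroid never moves farther than a fixed distance, however the potential moves. The depinning velocities of Ref.~\cite{MA} thus tend to zero as the ramp is slowed.
\item With twists that respond to the mean current, the vortices drift across every current outside a compact set, unless the condensate evaporates. We bound this set explicitly and give the drift in terms of the dissipation.
\item For almost every random landscape, the driven cell has a strictly positive depinning threshold.
\end{enumerate}

Two ingredients are borrowed. The kinematic link between vortex motion and phase slippage is due to Josephson and Anderson~\cite{Josephson,Anderson}. It determines the vortex drift only if phase windings cannot accumulate without limit, and our main technical step is to prove this. The feedback on the twists is the analogue of the current-bias scheme of Sadovskyy \textit{et al.}~\cite{Sadovskyy} for simulations of superconductors. To our knowledge, the three results above have not been established in either setting.

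Section~\ref{sec:methods} sets up the equations and defines the vortex displacement. Section~\ref{sec:results} presents the results, and Sec.~\ref{sec:conclusions} discusses their scope. Appendices~\ref{app:velocity} and~\ref{app:ground} contain the two longer proofs. The work is entirely analytical.

\section{Driven fluid elements with net vorticity}
\label{sec:methods}

\subsection{General framework}
\label{subsec:framework}

We set $\hbar$, the particle mass, the chemical potential and the bulk density to one. Lengths are then in units of the healing length $\xi$ and velocities in units of the sound speed $c_1$. The two-dimensional cell has side vectors $\bv L_1,\bv L_2$, area $\cA$ and net vortex number $N_v\ge1$. The mean vorticity is
\begin{equation}
B=2\Omega=2\pi N_v/\cA .
\end{equation}
With $\bv A_0(\bv x)=\Omega\,\ez\times\bv x$, the QPBC read
\begin{equation}
\label{eq:qpbc}
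\psi(\bv x+\bv L_i)=e^{i[\bv A_0(\bv L_i)\cdot\bv x+c_i]}\,\psi(\bv x),
\end{equation}
where the twists $c_i$ are constants. The GPE in the rotating frame is
\begin{equation}
\label{eq:gpe}
(i-\gamma)\,\partial_t\psi=\cH\psi,\qquad \cH=H+V+n-1,
\end{equation}
where $n=|\psi|^2$ and
\begin{equation}
H=-\tfrac12\bv D^2,\qquad \bv D=\nabla-i\bv A_0-i\bv a(t).
\end{equation}
The uniform vector $\bv a$ describes the drive. For $\bv a=0$ this is the model of Ref.~\cite{MA}.\footnote{We keep the term $\Omega^2|\bv x|^2/2$ that cancels the centrifugal potential~\cite{Mingarelli}. It is not written in Ref.~\cite{MA}, but without it the evolution does not preserve Eq.~\eqref{eq:qpbc}. In the cell used there for depinning it is below $4\times10^{-4}$.}

Unless stated otherwise, we assume the following.
\begin{itemize}
\item The dissipation is $\gamma>0$, and $\psi(0)$ is smooth and not identically zero.
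\item The potential $V(\bv x,t)$ is real, periodic in $\bv x$ and continuously differentiable in $t$. It extends holomorphically to $|\im\bv x|\le\rho$ with $|V|\le V_{\max}$, where $\rho$ and $V_{\max}$ do not depend on $t$.
\item The drive is either prescribed, with $\dot{\bv a}$ continuous and bounded, or given by Eq.~\eqref{eq:feedback} below.
\end{itemize}
Arrays of Gaussian peaks or rods are allowed, with no bound on their speed.

Angle brackets denote cell averages, $(f,g)=\av{f^*g}$ and $\|f\|^2=(f,f)$. We write $\bar n=\av n$, $\bv j=\im(\psi^*\bv D\psi)$ and $\bv J=\av{\bv j}$. The energy per unit area is
\begin{equation}
E=\av{\tfrac12|\bv D\psi|^2+(V-1)n+\tfrac12n^2}.
\end{equation}
Equation~\eqref{eq:gpe} is equivalent to $\partial_t\psi=-\alpha\cH\psi$, with $\alpha=1/(\gamma-i)$ and $\alpha_r=\re\alpha=\gamma/(1+\gamma^2)$. Since $\partial E/\partial\bv a=-\bv J$, it gives
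\begin{align}
\dot{\bar n}&=-2\alpha_r\av{\tfrac12|\bv D\psi|^2+(V+n-1)n},\label{eq:mass}\\
\dot E&=-2\gamma\|\partial_t\psi\|^2-\bv J\cdot\dot{\bv a}+\av{n\,\partial_tV}.\label{eq:energy}
\end{align}
We also need a momentum identity. From $[D_x,D_y]=-iB$ and $\av{n\nabla n}=0$,
\begin{equation}
\label{eq:force}
\begin{split}
2\re(\bv D\psi,\cH\psi)&=(\psi,[\cH,\bv D]\psi)\\
&=-B\,\ez\times\bv J-\av{n\nabla V}.
\end{split}
\end{equation}
In particular, a stationary state with $V=0$ carries no mean current.

\subsection{Time-dependent twists}
\label{subsec:twists}

Suppose that a field $\chi$ obeys Eq.~\eqref{eq:qpbc} with time-dependent twists $c_i(t)$. Then $(\partial_t+i\phi)\chi$ obeys the same condition precisely when
\begin{equation}
\phi(\bv x+\bv L_i)-\phi(\bv x)=-\dot c_i .
\end{equation}
Changing the twists therefore requires a uniform force. If $c_i(t)=c_i-\bv a(t)\cdot\bv L_i$, we may take $\phi=\dot{\bv a}\cdot\bv x$. The substitution $\psi=e^{i\bv a\cdot\bv x}\chi$ removes $\phi$ and leads to Eqs.~\eqref{eq:qpbc} and~\eqref{eq:gpe}. Thus $\bv a(t)$ represents an arbitrary history of the twists, and constant twists mean constant $\bv a$. Values of $\bv a$ that differ by a reciprocal lattice vector are equivalent.

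\subsection{Vortex displacement}
\label{subsec:displacement}

We define the displacement of the vortex centroid between two times by
\begin{equation}
N_v\,\Delta\bv X=\sum_k s_k\int\dot{\bv x}_k\,dt .
\end{equation}
The sum runs over all vortex trajectories $\bv x_k$, unfolded onto the plane and weighted by their charges $s_k$. It includes pairs that are created or annihilated in between.

Take a closed straight line parallel to $\bv L_i$ on which $\psi$ has no zero at $t_1$ or $t_2$. The ratio $\psi(t_2)/\psi(t_1)$ is periodic, so it has an integer winding number along the line. This number changes only when a vortex crosses the line, and then by $-s_k\operatorname{sgn}[(\ez\times\dot{\bv x}_k)\cdot\bv L_i]$. Its average over the position of the line is therefore $-N_v(\ez\times\Delta\bv X)\cdot\bv L_i/\cA$.

In terms of the superfluid velocity
\begin{equation}
\bv v=\bv j/n=\nabla\arg\psi-\bv A_0-\bv a,
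\end{equation}
the same average is $\bv L_i\cdot(\Delta\av{\bv v}+\Delta\bv a)/2\pi$. Equating the two for $i=1,2$ gives the Josephson--Anderson relation of the cell,
\begin{equation}
\label{eq:JA}
B\,\Delta\bv X=\ez\times\big(\Delta\av{\bv v}+\Delta\bv a\big).
\end{equation}
If the zeros are not isolated, as for a dark soliton, we take Eq.~\eqref{eq:JA} as the definition of $\Delta\bv X$.

Equation~\eqref{eq:JA} alone does not restrict the motion. The energy controls $\av{n|\bv v|^2}$ but not $\av{\bv v}$, and a strip of very low density can store arbitrarily many windings at finite energy. The solitons shed by moving rods~\cite{MA} make this a relevant concern.

\section{Vortex transport}
\label{sec:results}

\subsection{Confinement of the vortex centroid}
\label{subsec:confinement}

Our first result shows that the dynamics does not store windings in this way.

\medskip
\noindent\textit{Result 1.} For all $t\ge1$,
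\begin{equation}
\label{eq:logbound}
\av{|\bv v|}\le C\,\big(1+|\ln\bar n(t)|\big).
\end{equation}
If the twists are constant, the logarithm can be dropped. In that case, for all $t,t'\ge1$,
\begin{equation}
\label{eq:confinement}
\av{|\bv v|}\le C,\qquad |\bv X(t)-\bv X(t')|\le\ell\equiv 2C/B .
\end{equation}
The constant $C$ depends only on the cell, $N_v$, $\gamma$, $\rho$, $V_{\max}$, the initial state and the parameters of the drive. It does not depend on how the potential moves.
\medskip

The proof is in Appendix~\ref{app:velocity}. There we show that $\psi$ can have many windings only if its norm has just dropped by a large factor. With constant twists such drops are impossible, because a fixed finite set of Landau levels always holds at least half of the particles.

For a driven cell, Eqs.~\eqref{eq:JA} and~\eqref{eq:logbound} give
\begin{equation}
\label{eq:drift}
\Delta\bv X=B^{-1}\ez\times\Delta\bv a+O\big(1+|\ln\bar n(t)|\big),
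\end{equation}
where the differences are taken between times $1$ and $t$. As long as the condensate survives, the mean vortex velocity is fixed by the twists alone. With constant twists it is exactly zero. This includes regimes with vortex streets, solitons and supersonic obstacles.

\subsection{A vortex dragged by a moving potential ($N_v=1$)}
\label{subsec:drag}

Reference~\cite{MA} places a vortex on a Gaussian peak of height $V_0$ and width $\sigma$ in a rectangular cell. After a relaxation stage, which we take to last at least one time unit, the peak is displaced along $x$ by
\begin{equation}
\label{eq:ramp}
x_p=v_p(t)\,t,\qquad v_p(t)=1-\cos\frac{\pi t}{2T},
\end{equation}
for $0\le t\le T$. The twists are constant.

\subsubsection{The adiabatic limit}

Fix a capture radius $r$. We call the vortex pinned as long as it is the only zero of $\psi$ and lies within distance $r$ of the peak. Let $v_{\rm dep}(T)$ be the value of $v_p$ when this first fails, by escape or by nucleation.

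While the vortex is pinned, Eq.~\eqref{eq:confinement} gives $x_p\le\ell+2r$, with $\ell$ independent of $T$. Since $x_p(T)=T$, pinning ends before $t=T$ whenever $T>\ell+2r$. Moreover $v_p\le\pi^2t^2/8T^2$, so that $x_p\ge(2\sqrt2/\pi)\,T v_p^{3/2}$. Hence
\begin{equation}
\label{eq:vdep}
v_{\rm dep}(T)\le\frac12\left[\frac{\pi(\ell+2r)}{T}\right]^{2/3}.
\end{equation}
The adiabatic depinning velocity is zero for every $V_0$, $\sigma$ and cell size. The same argument applies to motion across Gaussian rods. It also shows that a site moving at any constant speed $u>0$ keeps its vortex pinned for at most a time $(\ell+2r)/u$.

The reason is visible in Eq.~\eqref{eq:JA}. Dragging the vortex by $x_p$ builds up a transverse mean flow $\av{v_y}=-Bx_p$, however slowly this is done. Table~\ref{tab:flow} evaluates this flow at the thresholds reported in Ref.~\cite{MA}. It is as large as the thresholds themselves. A run with constant twists can represent a uniform flow past a pinned vortex only while $Bx_p\ll v_p$, which requires $\Omega t\ll1$.

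\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$\sigma\,[\xi]$ & $v_{\rm dep}\,[c_1]$ & $x_p\,[\xi]$ & $Bx_p\,[c_1]$ & $B\!\int\! v_p\,dt\,[c_1]$\\
\hline
0.5 & 0.076 & 190 & 0.11 & 0.04\\
1 & 0.126 & 407 & 0.24 & 0.08\\
2 & 0.154 & 551 & 0.32 & 0.11\\
5 & 0.139 & 472 & 0.27 & 0.09\\
\hline
\end{tabular}
\caption{Transverse mean flow at depinning implied by constant twists. The first two columns are from Ref.~\cite{MA}, where $\cA=180\times60$ and $T=10^4$. The others follow from Eqs.~\eqref{eq:JA} and~\eqref{eq:ramp}. The last column applies if $v_p$ is read as the instantaneous velocity of the peak.}
\label{tab:flow}
\end{table}

\subsubsection{Energetics and the drag length}

The constant $\ell$ is not explicit. We can bound the drag length explicitly, for any $\gamma\ge0$, if the density remains well behaved. Suppose that $\av{\bv v}=0$ at $t=0$, with the vortex at the center of the peak. Suppose also that, while it is pinned, $n\le n_+$ everywhere and $n\ge n_-$ outside the strip $|x-x_p|\le r$.

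Define
\begin{equation}
\label{eq:F}
F=\max_{|\bv e|=1}\ \frac12\int_{\rm cell}|\bv e\cdot\nabla V|\,d^2x ,
\end{equation}
so that $F\le\sqrt{2\pi}\,V_0\sigma$ for the peak. The positive and negative parts of $\partial_xV$ have equal integrals. By Eq.~\eqref{eq:energy}, the energy $\mathcal E=\cA(E+\frac12)$ therefore grows by at most $n_+Fx_p$. Since $V\ge0$, we also have $\mathcal E\ge\frac12\int nv_y^2\,d^2x$.

The average of $v_y$ on a line of constant $x$ is a sawtooth function of $x$, with slope $-B$ and one jump at the vortex. It differs from $\av{v_y}$ by at most $BL_x/2$, while $|\av{v_y}|\ge B(x_p-r)$. Applying the Cauchy--Schwarz inequality on each line outside the strip, and using $B\cA=2\pi$, we find
\begin{multline}
\label{eq:explicit}
\pi n_-B\Big(1-\frac{2r}{L_x}\Big)\Big(x_p-r-\frac{L_x}2\Big)_+^2\\
\le\mathcal E(0)+n_+Fx_p ,
\end{multline}
where $(u)_+=\max(u,0)$. For large cells of fixed shape with $\mathcal E(0)=O(\ln\cA)$, this gives $Bx_p\le n_+F/(\pi n_-)+o(1)$. The drag length is then at most proportional to the area of the cell.

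\subsection{Depinning and mutual friction at imposed current}
\label{subsec:current}

By Eq.~\eqref{eq:drift}, no prescribed history of the twists lets the pinning landscape select the vortex drift. The twists must respond to the fluid. We take a static potential, so that the landscape and the damping share a rest frame, and set
\begin{equation}
\label{eq:feedback}
\dot{\bv a}=\nu\,(\bv J-\bv J_0).
\end{equation}
Here $\bv J_0$ is the imposed current and $\nu>0$ is a relaxation rate, in analogy with Ref.~\cite{Sadovskyy}. Equation~\eqref{eq:energy} becomes
\begin{equation}
\label{eq:lyapunov}
\begin{split}
&\frac{d}{dt}\big(E+\bv J_0\cdot\bv a\big)=-\cD,\\
&\cD=2\alpha_r\|\cH\psi\|^2+\nu|\bv J-\bv J_0|^2 .
\end{split}
\end{equation}

\subsubsection{Pinned currents and vortex drift}

Let $\cP$ be the set of currents $\bv J$ carried by solutions of $\cH\psi=0$, as $\bv a$ ranges over the plane. It does not depend on $\gamma$ or $\nu$.

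\medskip
\noindent\textit{Result 2.} The set $\cP$ is compact and lies in the disk of radius
\begin{equation}
\label{eq:Jplus}
J_+=\frac{(1-\min V)_+\,F}{2\pi N_v}.
\end{equation}
Every solution satisfies
\begin{equation}
\label{eq:friction}
B\,\Delta\bv X\cdot(\bv J_0\times\ez)=\int_1^t\cD\,dt'+O\big(1+|\ln\bar n(t)|\big).
\end{equation}
If $\bv J_0\notin\cP$, then $\cD\ge\cD_0>0$, with $\cD_0$ independent of the state. The vortices then cross the flow at a mean speed of at least $\cD_0/(B|\bv J_0|)$, provided that $\ln\bar n=o(t)$. If instead $\int^\infty\cD\,dt$ is finite, the solution approaches the set of stationary states with current $\bv J_0$.
\medskip

To prove Eq.~\eqref{eq:Jplus}, note that a stationary state obeys
\begin{equation}
\nabla^2n=2|\bv D\psi|^2+4(V+n-1)n .
\end{equation}
Evaluating this at the maximum of $n$ gives $n\le(1-\min V)_+$. Equation~\eqref{eq:force} then gives $B|\bv J|\le(1-\min V)_+F/\cA$, as claimed. For the Gaussian peak with $N_v=1$, we obtain $J_+\le V_0\sigma/\sqrt{2\pi}$ in cells of any size.

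Next, Eqs.~\eqref{eq:JA} and~\eqref{eq:lyapunov} give the exact identity
\begin{equation}
B\,\Delta\bv X\cdot(\bv J_0\times\ez)=\int_1^t\cD\,dt'+\Delta E-\bv J_0\cdot\Delta\av{\bv v}.
\end{equation}
The energy is bounded (Appendix~\ref{app:apriori}), so Result~1 yields Eq.~\eqref{eq:friction}.

Now consider any sequence of states with $\|\cH\psi\|\to0$, and reduce $\bv a$ to one reciprocal cell. The inequality
\begin{equation}
\tfrac12\|\bv D\psi\|^2+\av{n^2}\le(1+V_{\max})\bar n+\sqrt{\bar n}\,\|\cH\psi\|
\end{equation}
bounds $\bar n$ and $\|\bv D\psi\|$. By the Sobolev inequality it also bounds $\|n\psi\|$, and hence $\|H\psi\|$. A subsequence therefore converges, together with its first derivatives, in the mean-square sense to a stationary state. This proves that $\cP$ is compact, and that $\inf\cD=0$ only if $\bv J_0\in\cP$.

Finally, all covariant derivatives of $\psi$ are bounded for $t\ge1$ (Appendix~\ref{app:analytic}), so $\dot\cD$ is bounded. If $\cD$ is integrable, it must tend to zero. The compactness just shown gives the last statement.

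\subsubsection{A positive depinning threshold}

It remains to show that the driven cell can pin. A ground state is a minimizer of $E$ over both $\psi$ and $\bv a$. We consider landscapes of the form
\begin{equation}
\label{eq:random}
V=V_{\rm d}+\sum_{\bv q}\epsilon_{\bv q}\big(\zeta_{\bv q}\cos\bv q\cdot\bv x+\zeta'_{\bv q}\sin\bv q\cdot\bv x\big).
\end{equation}
The sum contains one vector from each pair $\pm\bv q$ of nonzero reciprocal vectors. The amplitudes $\epsilon_{\bv q}>0$ decay exponentially and may be arbitrarily small. The coefficients $\zeta_{\bv q},\zeta'_{\bv q}$ are independent, with probability densities on $[-1,1]$. The deterministic part $V_{\rm d}$ is analytic, for example a Gaussian peak.

\medskip
\noindent\textit{Result 3.} Assume that $\Omega+\av V<1$ and that all ground states have the same density. The second condition holds with probability one for Eq.~\eqref{eq:random}. Then each ground state has a threshold $J_->0$, independent of $\gamma$ and $\nu$, with the following property. For $|\bv J_0|<J_-$, the solution that starts from it has $\bar n$ bounded away from zero and $\bv X$ bounded. It approaches the set of stationary states with current $\bv J_0$.
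\medskip

Let $e(\bv a)=\min_\psi E$, which is continuous, periodic and at most zero. Let $e_*$ be its minimum, attained by the chosen ground state at $\bv a_*$. Appendix~\ref{app:ground} proves the probabilistic statement, and shows that $e(\bv a)=e_*$ at only countably many points. Some circle $|\bv a-\bv a_*|=r_0$ avoids all of them. Write the minimum of $e$ on this circle as $e_*+\delta e$, with $\delta e>0$, and set
\begin{equation}
J_-=\delta e/r_0 .
\end{equation}

By Eq.~\eqref{eq:lyapunov}, $E+\bv J_0\cdot(\bv a-\bv a_*)\le e_*$ at all times. On the circle the left side is at least $e_*+\delta e-|\bv J_0|r_0>e_*$. Thus $\bv a$ never reaches the circle, and
\begin{equation}
(\min V-1)\,\bar n\le E\le e_*+|\bv J_0|r_0<0 .
\end{equation}
This bounds $\bar n$ from below, and Eq.~\eqref{eq:drift} then bounds $\bv X$. Equation~\eqref{eq:lyapunov} shows that $\cD$ is integrable, so Result~2 completes the proof.

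The set $\cP$ therefore lies between two disks, of radii $J_-$ and $J_+$. Unlike the threshold in Eq.~\eqref{eq:vdep}, $J_-$ survives an infinite waiting time.

\subsubsection{Drag in a homogeneous medium}

If the condensate survives and the vortices have a mean velocity $\bv v_L$, Eqs.~\eqref{eq:drift} and~\eqref{eq:feedback} give the time-averaged current as $\bv J_0-(B/\nu)\,\ez\times\bv v_L$. The relation between this current and $\bv v_L$ is the mutual friction law of the cell.

The law takes a closed form for any rigidly drifting solution with $V=0$. Such a solution satisfies $(\partial_t+\bv v_L\cdot\bv D)\psi=-i\omega\psi$ with real $\omega$. Put $\bv v_s=\bv J/\bar n$ and $\bv\Pi=-i\bv D-\bv v_s$. Since $(\psi,\cH\psi)$ is real, Eq.~\eqref{eq:gpe} forces $\omega=-\bv v_L\cdot\bv v_s$, and so
\begin{equation}
\cH\psi=(1+i\gamma)\,\bv v_L\cdot\bv\Pi\,\psi .
\end{equation}
We have $(\Pi_k\psi,\Pi_l\psi)=\bar n\,(\Sigma_{kl}+i\Omega\varepsilon_{kl})$, where $\Sigma$ is real and symmetric and $\varepsilon_{kl}$ is the Levi-Civita symbol. Equation~\eqref{eq:force} becomes
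\begin{equation}
\ez\times(\bv v_L-\bv v_s)=\mathcal R\,\bv v_L,\qquad\mathcal R=\gamma\,\Sigma/\Omega .
\end{equation}
This is the balance of Magnus and drag forces used in point-vortex models~\cite{AH}, here exact at any speed. It is the counterpart of the flux-flow formulas for superconductors~\cite{Dorsey}. Positivity of the matrix $(\Pi_k\psi,\Pi_l\psi)$ gives $\det\mathcal R\ge\gamma^2$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that QPBC with constant twists constrain the dissipative GPE more strongly than conservation of the net vortex number suggests. They keep the vortex centroid within a bounded distance for all time. Such a cell supports no sustained vortex drift, and its depinning velocity vanishes in the adiabatic limit.

One ordinary differential equation for the twists removes this limitation. In the resulting cell, ground states of generic landscapes remain pinned at small currents, and vortices cross the flow at large currents at the rate given by Eq.~\eqref{eq:friction}. This provides a setting in which the mutual friction laws needed for pulsar glitches can be computed from the GPE.

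Some questions remain open. For $\gamma=0$ we have only the conditional bound~\eqref{eq:explicit}. We have not shown that $J_-$ stays positive as the cell grows, nor verified the hypothesis of Result~3 for a Gaussian peak without any roughness. Pinned and drifting solutions may also coexist at intermediate currents, so hysteresis is not excluded.

\appendix

\section{Bound on the superfluid velocity}
\label{app:velocity}

Here we prove Result~1. The letter $C$ denotes constants with the dependence stated there, and $W=V+n-1$. The use of analyticity and Jensen's inequality follows work on nodal and level sets~\cite{DF,Kukavica}.

\subsection{Uniform bounds on the wave function}
\label{app:apriori}

Local existence and uniqueness are standard for semilinear parabolic equations~\cite{Henry}. The following bounds make the solution global.

Equation~\eqref{eq:mass} gives $\dot{\bar n}\le2\alpha_r\bar n(1+V_{\max}-\bar n)$, so $\bar n\le C$. For $E_0=\frac12\av{|\bv D\psi|^2+n^2}$ we have
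\begin{multline}
\dot E_0=-2\gamma\|\partial_t\psi\|^2\\
-2\re\big(\partial_t\psi,(V-1)\psi\big)-\bv J\cdot\dot{\bv a},
\end{multline}
which does not involve $\partial_tV$. The first two terms sum to at most $(1+V_{\max})^2\bar n/2\gamma$. For a prescribed drive the last term is at most $C\sqrt{E_0}$, because $|\bv J|^2\le2\bar nE_0$. With feedback it is at most $\nu|\bv J_0|^2/4$.

Thus $\dot E_0\le C(1+E_0)$, while Eq.~\eqref{eq:mass} gives $\dot{\bar n}\le C-2\alpha_rE_0$. For a large enough constant $k$, the sum $Y=E_0+k\bar n$ obeys $\dot Y\le C-Y$. Hence $E_0$, $E$ and $\dot{\bv a}$ are bounded.

For fixed $\bv a$ and real $\bv z$, the covariant translation $\mathcal T_{\bv z}=e^{\bv z\cdot\bv D}$ preserves the QPBC and satisfies
\begin{equation}
\label{eq:translation}
\begin{split}
&\mathcal T_{\bv z}\psi(\bv x)=e^{-i\bv z\cdot[\bv A_0(\bv x)+\bv a]}\psi(\bv x+\bv z),\\
&\mathcal T_{\bv z}\bv D\,\mathcal T_{\bv z}^{-1}=\bv D-iB\,\ez\times\bv z .
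\end{split}
\end{equation}
It relates all values of $\bv a$, so Sobolev constants do not depend on $\bv a$.

Define $\|\psi\|_\cX=\|H^{3/4}\psi\|$. In two dimensions this norm controls $\|\bv D\psi\|$, the maximum of $|\psi|$ and a H\"older norm of $|\psi|$. Moreover,
\begin{equation}
\label{eq:smoothing}
\|e^{-\alpha sH}f\|_\cX\le Cs^{-3/4}\|f\| .
\end{equation}
On a time interval of length at most one, freeze $\bv a$ in $H$ and treat the rest of Eq.~\eqref{eq:gpe} as a source. The bound on $E_0$ bounds the norm $\|\cdot\|$ of this source. Duhamel's formula, Eq.~\eqref{eq:smoothing} and the smoothness of $\psi(0)$ give $\|\psi(t)\|_\cX\le C$ for all $t\ge0$. In particular, the functions $W(\cdot,t)$ are uniformly bounded and equicontinuous.

The solution cannot vanish identically at a finite time. Indeed, $\Lambda=(\psi,H\psi)/\bar n$ obeys
\begin{equation}
\dot\Lambda\le-2\alpha_rh^2+2|\alpha|\,h\max|W|+|\dot{\bv a}|\sqrt{2\Lambda},
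\end{equation}
with $h=\|(H-\Lambda)\psi\|/\|\psi\|$. The right side is at most $C(1+\Lambda)$, so $\Lambda$ stays finite. By Eq.~\eqref{eq:mass}, so does $\ln\bar n$.

\subsection{Analyticity}
\label{app:analytic}

We use the parameter method of Angenent~\cite{Angenent} with covariant translations. Fix $t_0\ge0$, evaluate $\bv D$, $H$ and $\mathcal T$ at $\bv a(t_0)$, and put $\bv b(s)=\bv a(t_0+s)-\bv a(t_0)$. For real $\bv z$, the field $\varphi(s)=\mathcal T_{s\bv z}\psi(t_0+s)$ solves
\begin{multline}
\label{eq:shifted}
\partial_s\varphi=\bv z\cdot\bv D\varphi+\frac\alpha2\big(\bv D-i\bv b-isB\,\ez\times\bv z\big)^2\varphi\\
-\alpha\big[V(\bv x+s\bv z,t_0+s)-1+\varphi\tilde\varphi\big]\varphi ,
\end{multline}
and $\tilde\varphi=\varphi^*$ solves the conjugate equation.

Now regard the two components of $\Phi=(\varphi,\tilde\varphi)$ as independent, and let $\bv z$ be complex in both equations, with $|\bv z|<1$ and $s\le\rho$. The leading terms are $-\alpha H\varphi$ and its conjugate counterpart. The remaining terms $\mathcal N(\Phi)$ are polynomial in $\Phi$ and its first derivatives, and holomorphic in $\bv z$. They satisfy $\mathcal N(0)=0$ and
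\begin{equation}
\|\mathcal N(\Phi)-\mathcal N(\Phi')\|\le C\|\Phi-\Phi'\|_\cX
\end{equation}
on bounded sets of $\cX$.

By Eq.~\eqref{eq:smoothing}, Duhamel's formula is a contraction in $\cX$ on an interval $0\le s\le t_*$, where $t_*\le\min(1,\rho)$ is independent of $t_0$ and $\bv z$. The iterates are holomorphic in $\bv z$ and converge uniformly, so the solution is holomorphic too. For real $\bv z$ it coincides with the translated wave function, by uniqueness.

The same formula shows that $y=\sup_{s\le t_*}s^{3/4}\|\Phi(s)\|_\cX$ obeys
\begin{equation}
y\le C\|\psi(t_0)\|+Ct_*^{1/4}y .
\end{equation}
After decreasing $t_*$ if necessary, $|\varphi(\bv x,t_*)|\le C\|\psi(t_0)\|$.

Let $t=t_0+t_*$ and $f(\bv x)=e^{-i\bv a(t_0)\cdot\bv x}\psi(\bv x,t)$. Equation~\eqref{eq:translation} gives
\begin{equation}
f(\bv x+t_*\bv z)=e^{-i\bv a(t_0)\cdot\bv x+it_*\bv z\cdot\bv A_0(\bv x)}\varphi(\bv x,t_*).
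\end{equation}
Therefore $f$ extends holomorphically to a fixed complex neighborhood of the closed cell, where
\begin{equation}
\label{eq:analytic}
|f|\le M\equiv C\,\|\psi(t-t_*)\| .
\end{equation}
Cauchy's estimates then bound all covariant derivatives of $\psi$ for $t\ge1$.

\subsection{Phase winding of an analytic function}

Let $U$ be a bounded, simply connected complex neighborhood of $[0,1]$. Let $g$ be holomorphic on $U$, with $|g|\le M$ and $m=\max_{[0,1]}|g|>0$. We claim that
\begin{equation}
\label{eq:jensen}
\int_0^1\Big(\Big|\im\frac{g'}g\Big|+\ln\frac M{|g|}\Big)du\le C_U\Big(1+\ln\frac Mm\Big).
\end{equation}

Map $U$ conformally onto the unit disk, with coordinate $w$. Choose $r_1<r_2<1$ so that the segment is mapped into $|w|\le r_1$. Let $w_1,\dots,w_p$ be the zeros of $g$ in $|w|<r_2$, with multiplicity, and write
\begin{equation}
g=M\,g_0\prod_{k=1}^p\frac{w-w_k}{1-w_k^*w}.
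\end{equation}
By the maximum principle $|g_0|\le1$, and $g_0$ has no zero in $|w|<r_2$. On $|w|\le r_1$, each factor in the product has modulus at most $(r_1+r_2)/(1+r_1r_2)<1$. At the point where $|g|=m$, we deduce that $p$ and $-\ln|g_0|$ are both at most $C_U\ln(M/m)$.

The function $-\ln|g_0|$ is nonnegative and harmonic in $|w|<r_2$. Harnack's inequality bounds it and its gradient by $C_U\ln(M/m)$ on the whole segment. This controls the contribution of $g_0$ to Eq.~\eqref{eq:jensen}.

Each remaining factor equals $u-u_k$ times a function whose logarithm and logarithmic derivative are uniformly bounded on the segment. Here $u_k$ is the preimage of $w_k$, which lies in a fixed compact subset of $U$. Since
\begin{equation}
\int_0^1\Big|\im\frac1{u-u_k}\Big|du\le\pi
\end{equation}
and $\int_0^1\big|\ln|u-u_k|\big|\,du\le C_U$, each factor contributes at most $C_U$. This proves Eq.~\eqref{eq:jensen}.

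Now parametrize the cell by $u_1\bv L_1+u_2\bv L_2$, and choose $U$ so that Eq.~\eqref{eq:analytic} holds on $U\times U$. Let $(u_1^*,u_2^*)$ be a point of the cell where $|f|\ge\|\psi(t)\|$. For almost every $u_2$, Eq.~\eqref{eq:jensen} gives
\begin{equation}
\int_0^1\Big|\im\frac{\partial_{u_1}f}{f}\Big|du_1\le C\Big(1+\ln\frac M{|f(u_1^*,u_2)|}\Big).
\end{equation}
We integrate over $u_2$ and apply Eq.~\eqref{eq:jensen} again, now to $f(u_1^*,\cdot)$. The other derivative is treated in the same way. Since $\bv v=\im(\nabla f/f)-\bv A_0-\bv b(t_*)$, we obtain
\begin{equation}
\label{eq:doubling}
\av{|\bv v|}\le C+C\Big(\ln\frac{\|\psi(t-t_*)\|}{\|\psi(t)\|}\Big)_+ .
\end{equation}
The numerator is bounded, which proves Eq.~\eqref{eq:logbound}.

\subsection{Landau levels and constant twists}

For constant $\bv a$ we show that the ratio in Eq.~\eqref{eq:doubling} is bounded, even if $\bar n$ becomes small. We adapt the spatial averaging method of Mallet-Paret and Sell~\cite{MPS} to Landau levels; see Ref.~\cite{KSZ} for its use with ordinary periodic boundaries.

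The spectrum of $H$ consists of the levels $B(k+\frac12)$, with projections $P_k$. For a reciprocal vector $\bv q\ne0$, the operator $e^{i\bv q\cdot\bv x}$ is the product of a guiding-center factor, which is unitary and commutes with $H$, and a displacement of the cyclotron oscillator. The matrix elements of the latter~\cite{Cahill} give, for $p\ge0$ and $\beta=q^2/2B$,
\begin{equation}
\|P_{k+p}e^{i\bv q\cdot\bv x}P_k\|=\sqrt{\frac{k!\,\beta^p}{(k+p)!}}\;e^{-\beta/2}\big|L_k^{(p)}(\beta)\big| .
\end{equation}
For fixed $p$ and $\beta>0$, the Laguerre polynomials satisfy $L_k^{(p)}(\beta)=O(k^{p/2-1/4})$ (Theorem 8.22.1 of Ref.~\cite{Szego}). The norm is thus $O(k^{-1/4})$.

Put $\tilde W=W-\av W$. These functions are uniformly bounded and equicontinuous. Their Fej\'er means therefore approximate them uniformly in $\bv x$ and $t$, and have no constant term. It follows that, for each fixed integer $p$,
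\begin{equation}
\label{eq:averaging}
\lim_{k\to\infty}\ \sup_t\|P_{k+p}\tilde WP_k\|=0 .
\end{equation}
The convergence is uniform over all potentials with the given $\rho$ and $V_{\max}$.

Let $\lambda$ be a large integer multiple of $B$, so that $|H-\lambda|\ge B/2$. Define $S=\operatorname{sgn}(H-\lambda)$ and $Q=(\psi,S\psi)$. Then
\begin{multline}
\label{eq:cone}
\tfrac12\dot Q+\alpha_r(\lambda+\av W)\,Q\\
=-\alpha_r(\psi,|H-\lambda|\psi)-\re\big[\alpha(S\psi,\tilde W\psi)\big].
\end{multline}
Set $\Gamma=|\alpha|/\alpha_r$, let $W_1$ be a uniform bound on $|\tilde W|$, and put $K=16\Gamma^2W_1^2/B$. If $\psi_{\rm o}$ is the component of $\psi$ outside the window $|H-\lambda|\le K$, then
\begin{equation}
\label{eq:gap}
(\psi,|H-\lambda|\psi)\ge\frac B4\|\psi\|^2+\frac K2\|\psi_{\rm o}\|^2 .
\end{equation}

The window contains a fixed number of levels. By Eq.~\eqref{eq:averaging}, the part of $\tilde W$ that acts within it has norm at most $B/(8\Gamma)$ once $\lambda$ is large. Consequently,
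\begin{equation}
\begin{split}
\Gamma\,|(S\psi,\tilde W\psi)|&\le\frac B8\|\psi\|^2+2\Gamma W_1\|\psi\|\,\|\psi_{\rm o}\|\\
&\le\frac B4\|\psi\|^2+\frac K2\|\psi_{\rm o}\|^2 .
\end{split}
\end{equation}
With Eq.~\eqref{eq:gap}, this shows that the right side of Eq.~\eqref{eq:cone} is not positive.

As $\lambda\to\infty$, $Q(0)\to-\|\psi(0)\|^2$. We can therefore fix $\lambda$ with $Q(0)\le0$, and Eq.~\eqref{eq:cone} gives $Q(t)\le0$ for all $t$. In terms of the component $\psi_<$ below $\lambda$, this says $\|\psi\|^2\le2\|\psi_<\|^2$. Hence
\begin{equation}
\frac d{dt}\|\psi_<\|^2\ge-\big(2\alpha_r\lambda+2\sqrt2\,|\alpha|\max|W|\big)\|\psi_<\|^2 .
\end{equation}
It follows that $\|\psi(t-t_*)\|\le C\|\psi(t)\|$. Equations~\eqref{eq:doubling} and~\eqref{eq:JA} now give Eq.~\eqref{eq:confinement}.

\section{Ground states of a pinning landscape}
\label{app:ground}

Here we supply the two facts used in the proof of Result~3.

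Ground states exist by the direct method of the calculus of variations. They satisfy $\cH\psi=0$ and $\bv J=0$. Hence $\nabla\cdot\bv j=0$ and $e_*=-\frac12\av{n^2}$, and they are analytic by Appendix~\ref{app:analytic}.

They are also nonzero. Take a normalized function in the lowest Landau level and translate it by Eq.~\eqref{eq:translation}, shifting $\bv a$ accordingly. Its kinetic energy remains $\Omega$, and its potential energy averages to $\av V$ over all translations. Since $\Omega+\av V<1$, a small multiple of some translate has $E<0$.

\subsection{Uniqueness of the density}

We use a standard concavity argument from the theory of disordered systems~\cite{AW}. Fix all coefficients in Eq.~\eqref{eq:random} except one $\zeta_{\bv q}$. The energy $e_*$ is a minimum of affine functions of $\zeta_{\bv q}$. It is therefore concave, and differentiable outside a countable set.

Each ground state gives a supporting line of slope $\epsilon_{\bv q}\av{n\cos\bv q\cdot\bv x}$. By Fubini's theorem, all ground states almost surely share this Fourier coefficient. The same holds simultaneously for all the countably many sine and cosine coefficients. They also share $\av{n^2}=-2e_*$, so Parseval's identity fixes $\bar n$. The density is thus almost surely unique.

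\subsection{Countability of the minimizing twists}

Assume that all ground states have the same density $n$. Its zero set $Z$ is a compact analytic subset of the torus, so it has finitely many connected components $Z_k$~\cite{Loj}. Surround them by smooth neighborhoods $U_k$ with disjoint closures.

Outside $Z$, the ratio of two ground states is periodic and has modulus one. Their velocity difference
\begin{equation}
\bv w=\nabla\arg(\psi'/\psi)-(\bv a'-\bv a)
\end{equation}
is curl-free there. Its circulation around each $\partial U_k$ is a multiple of $2\pi$, since a constant field has no circulation around a boundary. By comparison with one reference state, these integers divide the ground states into countably many classes. It suffices to show that each class fixes $\bv a$ up to a reciprocal vector.

For two states in the same class, all these circulations vanish. The field $n\bv w=\bv j'-\bv j$ is smooth and divergence-free, with zero mean. We can therefore write
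\begin{equation}
n\bv w=\ez\times\nabla G
\end{equation}
with $G$ smooth and periodic, and $\nabla G=0$ on $Z$.

Suppose that $G$ is not constant. By Sard's theorem it has a nonempty regular level set, which avoids $Z$ and bounds a region $R=\{G>G_0\}$. Each $Z_k$ is connected, so it lies entirely inside or entirely outside $R$. We shrink the $U_k$ until the same is true of them, which does not change the circulations.

Stokes' theorem on $R$ with the $U_k$ removed gives $\oint_{\partial R}\bv w\cdot d\bv l=0$. However, on $\partial R$ the field $\bv w$ is tangent, has modulus $|\nabla G|/n>0$, and has a fixed orientation relative to $R$. This is a contradiction.

Hence $\bv w=0$, and $\psi'=e^{i\vartheta}e^{i(\bv a'-\bv a)\cdot\bv x}\psi$ on an open set, for some constant $\vartheta$. By analyticity the identity holds on the whole plane. Both states obey Eq.~\eqref{eq:qpbc}, so $\bv a'-\bv a$ is a reciprocal vector. The set of minimizing $\bv a$ is therefore countable.

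\begin{thebibliography}{99}

\bibitem{Mingarelli} L. Mingarelli, E. E. Keaveny, and R. Barnett, J. Phys.: Condens. Matter \textbf{28}, 285201 (2016).

\bibitem{Wood} T. S. Wood, M. Mesgarnezhad, G. W. Stagg, and C. F. Barenghi, Phys. Rev. B \textbf{100}, 024505 (2019).

\bibitem{Doran} R. Doran and T. P. Billam, Phys. Rev. E \textbf{102}, 033309 (2020).

\bibitem{AH} M. Antonelli and B. Haskell, Mon. Not. R. Astron. Soc. \textbf{499}, 3690 (2020).

\bibitem{Link} B. Link and Y. Levin, Astrophys. J. \textbf{941}, 148 (2022).

\bibitem{Stockdale} O. R. Stockdale, M. T. Reeves, and M. J. Davis, Phys. Rev. Lett. \textbf{127}, 255302 (2021).

\bibitem{Liu} I.-K. Liu, S. B. Prasad, A. W. Baggaley, C. F. Barenghi, and T. S. Wood, J. Low Temp. Phys. \textbf{215}, 376 (2024), arXiv:2311.06664.

\bibitem{MA} F. Magistrelli and M. Antonelli, \textit{Dynamics of quantized vortices under quasi-periodic boundary conditions}, arXiv:2509.15298.

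\bibitem{Josephson} B. D. Josephson, Phys. Lett. \textbf{16}, 242 (1965).

\bibitem{Anderson} P. W. Anderson, Rev. Mod. Phys. \textbf{38}, 298 (1966).

\bibitem{Sadovskyy} I. A. Sadovskyy, A. E. Koshelev, C. L. Phillips, D. A. Karpeyev, and A. Glatz, J. Comput. Phys. \textbf{294}, 639 (2015), arXiv:1409.8340.

\bibitem{Dorsey} A. T. Dorsey, Phys. Rev. B \textbf{46}, 8376 (1992).

\bibitem{DF} H. Donnelly and C. Fefferman, Invent. Math. \textbf{93}, 161 (1988).

\bibitem{Kukavica} I. Kukavica, Nonlinearity \textbf{8}, 113 (1995).

\bibitem{Henry} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).

\bibitem{Angenent} S. B. Angenent, Proc. R. Soc. Edinburgh A \textbf{115}, 91 (1990).

\bibitem{MPS} J. Mallet-Paret and G. R. Sell, J. Am. Math. Soc. \textbf{1}, 805 (1988).

\bibitem{KSZ} A. Kostianko, C. Sun, and S. Zelik, arXiv:2106.10538.

\bibitem{Cahill} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1857 (1969).

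\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975).

\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).

\bibitem{Loj} S. \L{}ojasiewicz, Ann. Scuola Norm. Sup. Pisa \textbf{18}, 449 (1964).

\end{thebibliography}

\end{document}
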